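\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\GC}{\operatorname{GC}^{\mathsf{O}}}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}
\title{On the supports of Grothendieck expansions}
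\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-theory class of a subvariety of a flag variety is an integer combination of Schubert classes. Brion found the signs in this expansion for subvarieties with rational singularities, and the coefficients are known for multiplicity-free subvarieties. We prove structure theorems that make no assumption on multiplicities. For every subvariety $Y$, the Schubert varieties occurring in the Chow class of $Y$ satisfy a matroid exchange axiom, and their union is Cohen--Macaulay. The $K$-theory class of this union is given by a broken circuit rule. If $Y$ has rational singularities, then a weighted form of the rule bounds all coefficients of $Y$ from below, and the nonzero coefficients are indexed by a set that is convex in left weak order and connected in Bruhat order. These results apply to the Schubert structure constants of every flag variety. They also give a geometric meaning to involution Grothendieck polynomials and prove one half of a conjecture of Marberg and Wen.
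\end{abstract}

\tableofcontents

\section{Introduction}

This article is about which Schubert classes occur in the $K$-theory class of a subvariety of a flag variety, and with what coefficients. We start by fixing notation for these expansions and recalling the example that led to the question. We then attach to each subvariety a union of Schubert varieties and describe how much of the expansion it controls.

\subsection{Grothendieck expansions}

Let $G$ be a connected reductive group over an algebraically closed field, with opposite Borel subgroups $B$ and $B^-$, Weyl group $W$, and flag variety $X=G/B$. The \defn{Schubert varieties} $X_w=\overline{BwB/B}$ and $X^w=\overline{B^-wB/B}$ have dimension $\ell(w)$ and codimension $\ell(w)$, respectively. Subvarieties are always closed and irreducible. Our results pass to $G/P$ by taking preimages in $X$.

The classes of a subvariety $Y\subseteq X$ of codimension $c$ in the Chow ring and in $K$-theory have unique expansions
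\begin{equation}\label{exp-eq}
[Y]=\sum_{\ell(a)=c}m_a(Y)\,[X^a]
\quad\text{and}\quad
[\cO_Y]=\sum_{w\in W}(-1)^{\ell(w)-c}\,b_w(Y)\,[\cO_{X^w}].
\end{equation}
We use the same notation for reduced unions of subvarieties of codimension $c$. One has $b_a(Y)=m_a(Y)\geq0$ when $\ell(a)=c$. Define the set of \defn{atoms} and the \defn{support} of $Y$ to be
\[\cA(Y):=\{a:m_a(Y)>0\}\quad\text{and}\quad\supp(Y):=\{w:b_w(Y)\neq0\}.\]
For $G=\mathrm{GL}_n$, the second formula in \eqref{exp-eq} is an expansion into Grothendieck polynomials $\cG_w^{(\beta)}$ at $\beta=-1$. The top terms of such expansions are what one needs to compute Castelnuovo--Mumford regularity \cite{Chou,PSW}.

\begin{example}\label{rich-ex}
A nonzero product $[\cO_{X^u}][\cO_{X^v}]$ is the class of a Richardson variety $Y$, which has rational singularities \cite{Brion02}. The numbers $m_a(Y)$ and $b_w(Y)$ are then the Schubert structure constants in cohomology and, up to sign, in $K$-theory.
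\end{example}

Two theorems of Brion apply to these expansions. First, over $\mathbb{C}$ one has $b_w(Y)\geq0$ whenever $Y$ has rational singularities \cite{Brion02}. Second, if $Y$ is \defn{multiplicity-free}, meaning that every $m_a(Y)\leq1$, then $Y$ degenerates flatly to the reduced union of the varieties $X^a$ for $a\in\cA(Y)$, and this union is Cohen--Macaulay \cite{Brion03}. In that case Knutson \cite{Knutson} computes $b_w(Y)$ by M\"obius inversion. Neither theorem says which $b_w(Y)$ are nonzero once a multiplicity exceeds one.

\subsection{Orthogonal orbit closures}\label{orth-intro}

The orbit closures $Y_z$ of $\mathrm{O}_n(\mathbb{C})$ on the complete flag variety are indexed by involutions $z\in S_n$. Write $\circ$ for the Demazure product and $\cyc(z)$ for the number of nontrivial cycles of $z$. The \defn{Hecke atoms} of $z$ form the set
\[\cB(z):=\{w\in S_n:w^{-1}\circ w=z\}.\]
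The atoms of $Y_z$ are the shortest elements of $\cB(z)$, and each has multiplicity $2^{\cyc(z)}$ \cite{Brion01,CJW}. Thus $Y_z$ is not multiplicity-free unless $z=1$.

The class $[\cO_{Y_z}]$ is represented by an \defn{orthogonal Grothendieck polynomial} \cite{MP,WY}. Marberg and Wen \cite{MW} study its coefficients $\GC_z(w)$, which equal $b_w(Y_z)$ for large $n$, by comparing it with the \defn{involution Grothendieck polynomial}
\[\textstyle\widehat\cG_z:=\sum_{w\in\cB(z)}\beta^{\ell(w)-\operatorname{codim}Y_z}\,\cG^{(\beta)}_w.\]
They note that $\widehat\cG_z$ lacks a geometric interpretation. For vexillary $z$ they conjecture that $\cB(z)\subseteq\supp(\GC_z)\subseteq\cB^+(z)$ for an explicit set $\cB^+(z)$, and they ask whether this set is always connected in left weak order \cite[\S3.3]{MW}. We will see that every subvariety of every flag variety has an analogue of $\widehat\cG_z$.

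\subsection{Shadows}\label{shadow-intro}

The \defn{shadow} of a subvariety $Y\subseteq X$ is the reduced union
\[\textstyle Y^\flat:=\bigcup_{a\in\cA(Y)}X^a.\]
Its class differs from that of $Y$ unless $Y$ is multiplicity-free.

Write $\leq$ for the Bruhat order. Write $x\leq_Lw$ for the \defn{left weak order}, so that $w=yx$ with $\ell(w)=\ell(y)+\ell(x)$ for some $y$. Given a set $\cA$ of elements of equal length, call $x\in W$ \defn{independent} if $x\leq_La$ for some $a\in\cA$.

Fix a reduced word $\bw=(t_1,\dots,t_l)$ and a subset $J\subseteq[l]:=\{1,\dots,l\}$. Let $x_i$ be the product, in increasing order of $j$, of the letters $t_j$ with $j\in J$ and $j>i$. We say that $J$ is \defn{admissible} if
\begin{itemize}
\item[(1)] the element $a(J):=x_0$ belongs to $\cA$, and
\item[(2)] for every $i\in[l]$, the element $t_ix_i$ is independent and longer than $x_i$.
\end{itemize}
Let $\cJ(\bw,\cA)$ be the set of admissible subsets.

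\begin{example}
If $G=(\mathrm{SL}_2)^n$ then $W$ consists of the subsets of $[n]$. When $\cA$ is the set of bases of a matroid, the admissible sets are the bases inside $w$ that contain no broken circuit of the restriction to $w$.
\end{example}

\begin{example}\label{sp-ex}
Let $Y$ consist of the complete flags in a symplectic space $\mathbb{C}^4$ with $F_3=F_1^\perp$. Then $\cA(Y)=\{s_2s_1,s_2s_3\}$. For $\bw=(s_2,s_1,s_3)$ the only admissible set is $\{1,2\}$, since $s_1s_3$ is not independent. This matches the known formula $[\cO_Y]=[\cO_{X^{s_2s_1}}]+[\cO_{X^{s_2s_3}}]-[\cO_{X^{s_2s_1s_3}}]$ from \cite{MP}.
\end{example}

\subsection{Summary of results}

Section~\ref{shadow-sect} treats an arbitrary subvariety $Y$ in any characteristic. We prove that $\cA(Y)$ satisfies an exchange axiom generalizing the one for matroids, and that $Y^\flat$ is always Cohen--Macaulay (Theorem~\ref{shadow-thm}). We also derive the cancellation-free formula $b_w(Y^\flat)=|\cJ(\bw,\cA(Y))|$, valid for any reduced word $\bw$ of $w$ (Theorem~\ref{rule-thm}).

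In Section~\ref{general-sect} we work over $\mathbb{C}$ and assume that $Y$ has rational singularities. Theorem~\ref{bound-thm} sharpens Brion's inequality $b_w(Y)\geq0$ to
\[\textstyle b_w(Y)\geq\sum_{J\in\cJ(\bw,\cA(Y))}m_{a(J)}(Y),\]
with equality for all $\bw$ exactly when $Y$ is multiplicity-free. Theorem~\ref{gap-thm} shows that $\supp(Y)$ has no gaps. It is convex in left weak order and connected in Bruhat order, and each of its elements is joined to an atom by a saturated chain inside it.

Section~\ref{app-sect} applies these theorems to Schubert structure constants and to the varieties $Y_z$. It turns out that $\widehat\cG_z$ represents the shadow of $Y_z$. Consequently $\GC_z(w)\geq2^{\cyc(z)}$ for all $w\in\cB(z)$ when $z$ is vexillary, which proves the first containment conjectured in \cite{MW}. We obtain no upper bound on supports, so the second containment is not settled here.

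Several special cases and ingredients are due to others. For products of projective spaces, the exchange property is the polymatroid theorem of \cite{CCLMZ}, and the Cohen--Macaulay property appears in \cite{CCC}. Multiplicity-free $K$-theory classes in that setting are studied in \cite{CCMM,EL}. Convexity in that setting is the interval property conjectured for the monomials of Grothendieck polynomials in \cite{MSS}, and we claim no priority for this case. Saturated chains for the structure constants of Grassmannians go back to Buch \cite[\S7]{Buch}.

Our proof of the Cohen--Macaulay property adapts an induction of Brion \cite{Brion01,Brion03}; the new point is that it can be run on shadows. Lemma~\ref{genus-lem} is a form of his argument in \cite{Brion02}. The recursion behind Theorem~\ref{rule-thm} combines deletion--contraction for matroids with the recursion for subword complexes in \cite{KM}.

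\section{Preliminaries}

This section collects some standard facts about the projections of $X$ to minimal partial flag varieties.

\subsection{Unions of Schubert varieties}

A \defn{Schubert union} is a nonempty reduced union $Z$ of varieties $X^w$. It is determined by the upper Bruhat ideal $U(Z):=\{w:X^w\subseteq Z\}$. We write $\cA(Z)$ for the set of minimal elements of $U(Z)$.

For a simple reflection $s$, let $\pi_s:X\to G/P_s$ be the natural $\mathbb{P}^1$-bundle, and call its fibers \defn{$s$-lines}. For a closed set $Z\subseteq X$ put
\[s*Z:=\pi_s^{-1}(\pi_s(Z)).\]
If $Y$ is a subvariety, then so is $s*Y$. Either $s*Y=Y$, or $\pi_s|_Y$ is generically finite and $\dim(s*Y)=\dim Y+1$. One has $s*X^w=X^{\min(w,ws)}$.

For a Schubert union $Z$ and a reduced expression $x=t_1\cdots t_k$, define $x*Z:=t_1*(\cdots*(t_k*Z))$. Then
\begin{equation}\label{U-eq}
U(x*Z)=\{y\in W:y\circ x\in U(Z)\},
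\end{equation}
so $x*Z$ depends only on $x$, and $s*(x*Z)=(s\circ x)*Z$.

\begin{lemma}\label{push-lem}
If $Z$ is a Schubert union then $R\pi_{s*}\cO_Z=\cO_{\pi_s(Z)}$.
\end{lemma}

\begin{proof}
For $Z=X^w$ this is \cite[Thm.~3.3.4]{BK}. Otherwise write $Z=Z_1\cup Z_2$ with smaller Schubert unions $Z_i$. Intersections of Schubert unions in $X$ and in $G/P_s$ are reduced, since all of these are compatibly Frobenius split \cite[\S2.2]{BK}. Moreover $\pi_s(Z_1\cap Z_2)=\pi_s(Z_1)\cap\pi_s(Z_2)$ by \eqref{U-eq}. The lemma follows by Noetherian induction on comparing the Mayer--Vietoris sequences of $Z$ and $\pi_s(Z)$.
\end{proof}

\subsection{Divided difference operators}

Let $\partial_s$ and $D_s$ denote $\pi_s^*\pi_{s*}$ on the Chow ring and on $K(X)$, respectively. Then $\partial_s[X^w]$ is $[X^{ws}]$ if $ws<w$ and zero otherwise. By Lemma~\ref{push-lem},
\begin{equation}\label{D-eq}
D_s[\cO_Z]=[\cO_{s*Z}]\quad\text{for every Schubert union }Z.
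\end{equation}
For $\xi\in K(X)$ write $\xi=\sum_wk_w(\xi)[\cO_{X^w}]$. The coefficient $k_1(\xi)$ is the generic rank of $\xi$, and \eqref{D-eq} gives
\begin{equation}\label{k-eq}
k_w(\xi)=k_{ws}(D_s\xi)-k_{ws}(\xi)\quad\text{whenever }ws<w.
\end{equation}

\section{Expansions for shadows}\label{shadow-sect}

In this section the ground field has arbitrary characteristic. We first isolate a combinatorial property of shadows, and then derive its consequences.

\subsection{The exchange property}

\begin{definition}
A Schubert union $Z$ is \defn{matroidal} if $x*Z$ is equidimensional for every $x\in W$.
\end{definition}

If $Z$ is matroidal then so is each $s*Z$. Our first main result is the following.

\begin{theorem}\label{shadow-thm}
The shadow of every subvariety of $X$ is matroidal and Cohen--Macaulay.
\end{theorem}

We finish the proof in Section~\ref{cm-sect}. The next statement explains the terminology; for $G=(\mathrm{SL}_2)^n$ it is one of the usual axioms for a matroid.

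\begin{proposition}\label{exch-prop}
An equidimensional Schubert union $Z$ is matroidal if and only if the following holds for $\cA=\cA(Z)$:
\begin{itemize}
\item[(E)] If $x$ is independent and $y\circ x\geq b$ for some $b\in\cA$, then some $y'\leq y$ has $y'x\in\cA$ and $\ell(y'x)=\ell(y')+\ell(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c=\operatorname{codim}Z$. For $a\in\cA$, the variety $x*X^a$ has codimension at least $c-\ell(x)$. Equality holds exactly when $x\leq_La$, and then $x*X^a=X^{ax^{-1}}$. So if $x$ is independent, the components of $x*Z$ of maximal dimension are the varieties $X^{ax^{-1}}$ with $x\leq_La\in\cA$. By \eqref{U-eq}, condition (E) says that there are no other components. In other words, (E) says that $x*Z$ is equidimensional for all independent $x$.

Assume (E) and let $x$ be independent. If $s*(x*Z)\neq x*Z$, then $s$ is a right descent of some $ax^{-1}$ as above, so $sx$ is independent and longer than $x$. By induction on length, every $w*Z$ therefore equals $x*Z$ for some independent $x$. Hence $Z$ is matroidal.
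\end{proof}

\begin{lemma}\label{meet-lem}
Let $Y$ be a subvariety. Then $w\in U(Y^\flat)$ if and only if $Y$ meets a general translate $gX_w$. Consequently $Y\subseteq Y'$ implies $Y^\flat\subseteq(Y')^\flat$.
\end{lemma}

\begin{proof}
A general translate meets $Y$ properly \cite{Kleiman}, so the intersection is nonempty if and only if $[Y]\cdot[X_w]\neq0$. The product $[X^a]\cdot[X_w]$ is the class of a nonzero effective cycle if $a\leq w$, and is zero otherwise. Hence $[Y]\cdot[X_w]\neq0$ if and only if some atom of $Y$ lies below $w$.
\end{proof}

\begin{lemma}\label{sweep-lem}
Let $Y$ be a subvariety and let $s$ be a simple reflection.
\begin{itemize}
\item[(a)] If $s*Y=Y$ then $s*Y^\flat=Y^\flat$.
\item[(b)] If $s*Y\neq Y$ and $d$ is the degree of $\pi_s|_Y$, then $\cA(s*Y)$ consists of the elements $as$ with $as<a\in\cA(Y)$, and $m_a(Y)=d\cdot m_{as}(s*Y)$ for these.
\item[(c)] In both cases $(s*Y)^\flat=s*Y^\flat$.
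\end{itemize}
\end{lemma}

\begin{proof}
In case (a) we have $\partial_s[Y]=0$, so $as>a$ for every atom $a$. In case (b) we have $\partial_s[Y]=d\,[s*Y]$, and the claim follows by comparing coefficients.

These two statements give $(s*Y)^\flat\subseteq s*Y^\flat$. Conversely, $(s*Y)^\flat$ contains $Y^\flat$ by Lemma~\ref{meet-lem}. It is a union of $s$-lines by part (a) applied to $s*Y$, so it contains $s*Y^\flat$.
\end{proof}

\subsection{The Cohen--Macaulay property}\label{cm-sect}

\begin{theorem}\label{cm-thm}
Every matroidal Schubert union is Cohen--Macaulay.
\end{theorem}

\begin{proof}
For a matroidal union $Z$ of codimension $c$, let $\cE^j(Z):=\sExt^{c+j}_X(\cO_Z,\omega_X)$. We must show that this sheaf is zero for $j>0$.

Suppose not. Among all matroidal $Z$, all $j>0$, and all irreducible components $N$ of the support of $\cE^j(Z)$, choose a triple with $\dim N$ maximal. The support is $B^-$-stable of codimension at least $c+j>0$, so $N=X^w$ for some $w\neq1$. Pick $s$ with $ws<w$ and write $\pi=\pi_s$. Then $s*N$ is strictly larger than $N$.

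If $s*Z=Z$, then up to a line bundle $\cE^j(Z)$ is pulled back from $G/P_s$. Its support then contains $s*N$, contrary to our choice.

Therefore $s*Z$ is matroidal of codimension $c-1$, and $\pi(Z)$ has codimension $c-1$ in $G/P_s$. Lemma~\ref{push-lem} and Grothendieck duality give
\[R\mathcal{H}om(\cO_{\pi(Z)},\omega_{G/P_s})\cong R\pi_*R\mathcal{H}om(\cO_Z,\omega_X)[1].\]
Since $R^i\pi_*=0$ for $i\geq2$, we obtain a surjection
\[\sExt^{c-1+j}(\cO_{\pi(Z)},\omega_{G/P_s})\twoheadrightarrow\pi_*\cE^j(Z).\]
The support of $\cE^j(Z)$ contains $N$ but not $s*N$. It is thus finite and nonempty over the generic point of $\pi(N)$, so the right side is nonzero at that point. The pullback of the left side is $\cE^j(s*Z)$ up to a line bundle. Hence the support of $\cE^j(s*Z)$ contains $s*N$, again contrary to our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shadow-thm}]
By Lemma~\ref{sweep-lem}(c), each $x*Y^\flat$ is the shadow of a subvariety, and so is equidimensional. Thus $Y^\flat$ is matroidal, and Theorem~\ref{cm-thm} applies.
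\end{proof}

\begin{corollary}\label{gallery-cor}
If $a,b\in\cA(Y)$ both lie below $w$, then there are atoms $a=a_0,a_1,\dots,a_k=b$ such that each pair $a_{i-1}\neq a_i$ has a common Bruhat cover $v_i\leq w$.
\end{corollary}

\begin{proof}
The local ring of $Y^\flat$ at $wB$ is Cohen--Macaulay, so its spectrum is connected in codimension one \cite{Hartshorne}. Its components come from the atoms below $w$. Two of them meet in codimension one exactly when the atoms have a common cover $v\leq w$.
\end{proof}

\subsection{A broken circuit rule}

For a matroidal union $Z$, abbreviate $\cJ(\bw,Z):=\cJ(\bw,\cA(Z))$.

\begin{theorem}\label{rule-thm}
If $Z$ is matroidal and $\bw$ is any reduced word for $w$, then $b_w(Z)=|\cJ(\bw,Z)|$.
\end{theorem}

The proof rests on a deletion--contraction recursion.

\begin{lemma}\label{J-lem}
Let $Z$ be matroidal and let $\bw=(\bv,s)$ be a reduced word of length $l$. If $s*Z=Z$ then $\cJ(\bw,Z)=\varnothing$. Otherwise
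\[\cJ(\bw,Z)=\cJ(\bv,Z)\sqcup\{J\cup\{l\}:J\in\cJ(\bv,s*Z)\},\]
and $a(J\cup\{l\})=a(J)s$ for the sets in the second family.
\end{lemma}

\begin{proof}
Condition (2) in Section~\ref{shadow-intro} for $i=l$ says that $s$ is independent, that is, $s*Z\neq Z$. Assume this. For subsets not containing $l$, the other conditions are those defining $\cJ(\bv,Z)$.

As $s*Z$ is equidimensional, $\cA(s*Z)=\{as:as<a\in\cA(Z)\}$. Hence $x$ is independent for $s*Z$ if and only if $xs$ is longer than $x$ and independent for $Z$. Adding $l$ to $J$ multiplies each $x_i$ with $i<l$ on the right by $s$. So the conditions on $J\cup\{l\}$ for $Z$ are equivalent to the conditions on $J$ for $s*Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rule-thm}]
If $w=1$, both sides are $1$ when $Z=X$ and $0$ otherwise. Let $\bw=(\bv,s)$ and $v=ws$. By \eqref{D-eq} and \eqref{k-eq},
\begin{equation}\label{rec-eq}
b_w(Z)=\begin{cases}0&\text{if }s*Z=Z\\ b_v(Z)+b_v(s*Z)&\text{otherwise,}\end{cases}
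\end{equation}
since in the second case $s*Z$ has codimension one less than $Z$. The theorem follows from Lemma~\ref{J-lem} by induction on $\ell(w)$.
\end{proof}

\section{Expansions for subvarieties with rational singularities}\label{general-sect}

From now on the ground field is $\mathbb{C}$. This section proves the following two theorems.

\begin{theorem}\label{bound-thm}
Let $Y\subseteq X$ be a subvariety with rational singularities. For each $w\in W$ and each reduced word $\bw$ of $w$,
\[b_w(Y)\ \geq\sum_{J\in\cJ(\bw,\cA(Y))}m_{a(J)}(Y)\ \geq\ b_w(Y^\flat).\]
The first inequality is an equality for all $\bw$ if and only if $Y$ is multiplicity-free.
\end{theorem}

\begin{theorem}\label{gap-thm}
Let $Y\subseteq X$ be a subvariety with rational singularities and let $w\in\supp(Y)$.
\begin{itemize}
\item[(a)] If $v\leq_Lw$ and $v\geq a$ for some atom $a$, then $v\in\supp(Y)$. In particular, $\supp(Y)$ is convex in left weak order.
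\item[(b)] If $w$ is not an atom, then $w$ covers an element of $\supp(Y)$ in Bruhat order.
\item[(c)] The set $\supp(Y)$ is connected in the Hasse diagram of the Bruhat order.
\end{itemize}
\end{theorem}

Both proofs are inductions that leave the class of subvarieties, so we first extend our notation to maps.

\subsection{Logarithmic genera}

Let $M$ be an irreducible smooth projective variety and let $f:M\to X$ be a morphism with image $Y$. Put $\xi_f:=\sum_i(-1)^i[R^if_*\cO_M]$. If $Y$ has rational singularities and $f$ is a resolution, then $\xi_f=[\cO_Y]$.

For a reduced word $\bw=(t_1,\dots,t_l)$ of $w$, let $M_\bw$ be the variety of tuples $(y,q_l,\dots,q_0)\in M\times X^{l+1}$ such that
\[q_l=f(y)\quad\text{and}\quad\pi_{t_i}(q_{i-1})=\pi_{t_i}(q_i)\text{ for all }i\in[l].\]
This is a tower of $\mathbb{P}^1$-bundles over $M$. The divisors $\{q_{i-1}=q_i\}$ have simple normal crossings. Define $f_\bw:M_\bw\to X$ by $f_\bw=q_0$. By Lemma~\ref{meet-lem}, this map is surjective if and only if $w\in U(Y^\flat)$.

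For a single letter $s$, the map $f_s$ is the pullback of $\pi_s\circ f$ along $\pi_s$. It has image $s*Y$, and $\xi_{f_s}=D_s\xi_f$ by flat base change. If $\bw=(\bv,s)$ then $f_\bw=(f_s)_\bv$.

Let $V$ be the fiber of $f_\bw$ over a general point $gB$. Let $E_i\subseteq V$ be the locus where $q_{i-1}=q_i$, and set $E=E_1+\dots+E_l$. By generic smoothness, $V$ is smooth (possibly disconnected or empty) and $E$ has simple normal crossings. We repeatedly use the following consequence of a dimension count:
\begin{equation}\label{gen-eq}
\text{a fixed proper closed subset of $M_\bw$ contains no component of $V$.}
\end{equation}
Since $\bw$ is reduced, $V\setminus E\cong f^{-1}(gBwB/B)$. Define
\[p_w(f):=\dim H^0(V,\omega_V(E)).\]
This is the logarithmic geometric genus of $V\setminus E$. It does not depend on the compactification \cite[Ch.~11]{Iitaka}, so it does not depend on $\bw$.

If $\bw=(\bv,s)$ and $E'=E-E_l$, then
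\begin{equation}\label{pair-eq}
\text{$(V,E')$ is the pair for $(f_s,\bv)$, \ and \ $(E_l,E'|_{E_l})$ is the pair for $(f,\bv)$.}
\end{equation}
Writing $v=ws$, the residue sequence along $E_l$ therefore gives
\begin{equation}\label{res-eq}
p_v(f_s)\leq p_w(f)\leq p_v(f_s)+p_v(f).
\end{equation}

When $f$ is generically finite onto $Y$, put $b_w(f):=(-1)^{\ell(w)-\operatorname{codim}Y}k_w(\xi_f)$.

\begin{lemma}\label{genus-lem}
If $f$ is generically finite onto its image then $b_w(f)=p_w(f)\geq0$.
\end{lemma}

\begin{proof}
We first check that $k_w(\xi_f)=\chi(V,\cO_V(-E))$ for every $f$. For $w=1$ both sides are the generic rank of $\xi_f$. In general
\[\chi(V,\cO_V(-E))=\chi(V,\cO_V(-E'))-\chi(E_l,\cO_{E_l}(-E')),\]
so the claim follows by induction from \eqref{pair-eq} and \eqref{k-eq}.

Now let $f$ be generically finite. If $V$ is nonempty, it has pure dimension $\ell(w)-\operatorname{codim}Y$. Forgetting $y$ maps $V$ to the Bott--Samelson variety of chains $(q_l,\dots,q_0)$ with $q_0=gB$. By \eqref{gen-eq} this map is generically finite on each component of $V$.

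The Bott--Samelson variety is a tower of $\mathbb{P}^1$-bundles whose sections are the divisors $\{q_{i-1}=q_i\}$. So some combination of these divisors with positive coefficients $n_i$ is ample. For small rational $\varepsilon>0$, the divisor $\varepsilon\sum n_iE_i$ is then nef and big on each component of $V$, and rounds up to $E$. Kawamata--Viehweg vanishing \cite[Thm.~9.1.18]{Laz} gives $H^i(V,\omega_V(E))=0$ for $i>0$. The lemma follows by Serre duality.
\end{proof}

\subsection{Proof of Theorem~\ref{bound-thm}}

Let $f$ be generically finite of degree $r$ onto a subvariety $Y$, which may now have any singularities. Define
\[\textstyle\delta(f,\bw):=b_w(f)-r\sum_{J\in\cJ(\bw,\cA(Y))}m_{a(J)}(Y).\]
We show that $\delta(f,\bw)\geq0$ by induction on the length of $\bw$.

For the empty word, both terms equal $r$ if $Y=X$ and vanish otherwise. Let $\bw=(\bv,s)$ and $v=ws$. If $s*Y=Y$, then the sum is empty by Lemmas~\ref{sweep-lem}(a) and \ref{J-lem}. Hence $\delta(f,\bw)=b_w(f)\geq0$ by Lemma~\ref{genus-lem}.

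Suppose $s*Y\neq Y$ and let $d$ be the degree of $\pi_s|_Y$. Then $f_s$ is generically finite of degree $rd$ onto $s*Y$, and \eqref{k-eq} becomes $b_w(f)=b_v(f)+b_v(f_s)$. For $J\in\cJ(\bv,\cA(s*Y))$, Lemma~\ref{sweep-lem}(b) gives $m_{a(J)s}(Y)=d\cdot m_{a(J)}(s*Y)$. Combining this with Lemmas~\ref{sweep-lem}(c) and \ref{J-lem}, we get
\begin{equation}\label{delta-eq}
\delta(f,\bw)=\delta(f,\bv)+\delta(f_s,\bv)\geq0.
\end{equation}
Taking $f$ to be a resolution proves the first inequality of the theorem. The second follows from Theorem~\ref{rule-thm}.

If $Y$ is multiplicity-free then $[\cO_Y]=[\cO_{Y^\flat}]$ by Brion's degeneration \cite{Brion03}, so equality holds throughout.

Conversely, suppose $m:=m_a(Y)\geq2$. Let $f$ be a resolution of $Y$ and let $\ba$ be a reduced word for $a$. By Lemma~\ref{sweep-lem}(b), the map $h:=f_\ba$ is generically finite of degree $m$ onto $X$. It is finite over an open set $X^\circ$ whose complement has codimension at least two. As $X^\circ$ is simply connected and $M_\ba$ is irreducible, $h$ has a nonzero branch divisor.

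The $s$-lines for all simple reflections $s$ span $H_2(X)$. So for some $s$, a general $s$-line $L\subseteq X^\circ$ meets the branch divisor. The smooth curve $h^{-1}(L)$ then has a component of some degree $e\geq2$ over $L$. This component contributes at least $e-1$ to $p_s(h)$, since the boundary divisor has $e$ points on it. Thus $b_s(h)>0$.

We claim that $sa>a$. If not, $a$ has a reduced word starting with $s$. Changing the reduced word replaces $M_\ba$ by a variety birational to it over $X$. For a word starting with $s$, the map $h$ is pulled back from $G/P_s$, so every component of $h^{-1}(L)$ has degree one. This contradicts the previous paragraph.

So $(s,\ba)$ is a reduced word. Applying \eqref{delta-eq} once for each letter of $\ba$ gives
\[\delta(f,(s,\ba))\geq\delta(h,(s))=b_s(h)>0.\]
The first inequality is therefore strict for this word. \qed

\subsection{Proof of Theorem~\ref{gap-thm}}

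We use the following elementary observation, which underlies Iitaka's easy addition theorem \cite{Iitaka}. Suppose $V$ maps to a smooth curve and each component of $V$ dominates a component of the curve. Let $\eta$ be a nonzero top-degree form on $V$ with logarithmic poles along $E$, and let $t$ be a local coordinate on the curve. Then $\eta/dt$ restricts to a nonzero top-degree logarithmic form on the general fiber over some component of the curve.

The next two lemmas hold for an arbitrary morphism $f:M\to X$ with image $Y$.

\begin{lemma}\label{left-lem}
Suppose $p_w(f)>0$ and $r$ is a simple reflection with $w>rw\in U(Y^\flat)$. Then $p_{rw}(f)>0$.
\end{lemma}

\begin{proof}
Choose a reduced word $\bw=(r,\bv)$. Then $V=f_\bv^{-1}(L)$, where $L$ is the $r$-line through $gB$. The map $f_\bv$ is surjective since $rw\in U(Y^\flat)$.

Let $X^\circ$ be a dense open set over which $f_\bv$ is smooth and whose fibers compute $p_{rw}(f)$. By \eqref{gen-eq}, every component of $V$ has a point with $q_1\in X^\circ$, and so dominates $L$. The divisor $E_1$ is a single fiber of $V\to L$, while $E_2,\dots,E_l$ cut out the boundary on the general fiber. The observation above now gives $p_{rw}(f)>0$.
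\end{proof}

\begin{lemma}\label{chain-lem}
If $p_w(f)>0$ and $w\notin\cA(Y)$, then $p_u(f)>0$ for some $u$ covered by $w$ in Bruhat order.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. If $p_1(f)>0$ then $Y=X$ and $1$ is an atom, so we may write $w=vs>v$. If $p_v(f)>0$ we take $u=v$. Assume instead that $p_v(f)=0$. Then $p_v(f_s)>0$ by \eqref{res-eq}.

We claim that $v\notin\cA(s*Y)$. Suppose otherwise. Since $w\notin\cA(Y)$, Lemma~\ref{sweep-lem}(b) forces $s*Y=Y$, so $v\in\cA(Y)$. Then $Y\cap gX_v$ is a nonempty finite subset of the open cell of $gX_v$. The variety $V'$ computing $p_v(f_s)$ has empty boundary, and is the disjoint union of the varieties $f^{-1}(L)$, where $L\subseteq Y$ runs over the $s$-lines through the points of this finite set.

Let $Y^\circ\subseteq Y$ be a dense smooth open set over which $f$ is smooth. By \eqref{gen-eq}, each component of $V'$ meets the preimage of $Y^\circ$, and so dominates its line. By the observation above, some fiber of $f$ over $Y^\circ$ has a nonzero top-degree form. Hodge numbers are constant in smooth projective families, so every fiber over $Y^\circ$ has one. The variety computing $p_v(f)$ is a nonempty disjoint union of such fibers. Hence $p_v(f)>0$, a contradiction.

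By the claim and induction, $p_{v'}(f_s)>0$ for some $v'$ covered by $v$. We cannot have $v's<v'$. Indeed, in that case $\pi_s$ would restrict to a trivial $\mathbb{A}^1$-bundle on $Bv'B/B$. The variety $f_s^{-1}(gBv'B/B)$ would then be a product with $\mathbb{A}^1$, whose logarithmic geometric genus is zero.

Thus $u:=v's>v'$, and $u$ is covered by $w=vs$ by the lifting property of Bruhat order. Finally $p_u(f)\geq p_{v'}(f_s)>0$ by \eqref{res-eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap-thm}]
Let $f$ be a resolution of $Y$, so that $b_w(Y)=p_w(f)$ by Lemma~\ref{genus-lem}. For part (a), apply Lemma~\ref{left-lem} along a saturated chain from $w$ down to $v$ in left weak order. Convexity follows because $\supp(Y)\subseteq U(Y^\flat)$. Part (b) is Lemma~\ref{chain-lem}.

For part (c), it suffices by (b) to connect any two atoms. By Corollary~\ref{gallery-cor}, applied to the longest element of $W$, we only need to show that an element $v$ covering two atoms lies in $\supp(Y)$. Applying the operators $D_s$ along a reduced word for $v$ and taking generic ranks gives
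\[\textstyle\sum_{u\leq v}k_u([\cO_{Y^\flat}])=k_1([\cO_{v*Y^\flat}])=1.\]
So $b_v(Y^\flat)$ is one less than the number of atoms below $v$. It is therefore positive, and $b_v(Y)>0$ by Theorem~\ref{bound-thm}.
\end{proof}

\section{Applications}\label{app-sect}

We now specialize to the two families from the introduction, and then discuss the limits of the general results.

\subsection{Schubert structure constants}

For $u,v\in W$ write
\[\textstyle[\cO_{X^u}][\cO_{X^v}]=\sum_w(-1)^{\ell(w)-\ell(u)-\ell(v)}\,b_{uv}^w\,[\cO_{X^w}].\]
Let $\cA_{uv}$ be the set of $a\in W$ with $\ell(a)=\ell(u)+\ell(v)$ and $b_{uv}^a\neq0$. These are the terms in the product of the two Schubert classes in cohomology. By Example~\ref{rich-ex}, our theorems give the following in all Lie types.

\begin{corollary}
Assume $\cA_{uv}$ is nonempty.
\begin{itemize}
\item[(a)] The set $\cA_{uv}$ satisfies (E), and $\bigcup_{a\in\cA_{uv}}X^a$ is Cohen--Macaulay.
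\item[(b)] One has $b_{uv}^w\geq\sum_{J\in\cJ(\bw,\cA_{uv})}b_{uv}^{a(J)}$ for every reduced word $\bw$ of $w$.
\item[(c)] The set $\{w:b_{uv}^w\neq0\}$ is convex in left weak order and connected in Bruhat order.
\end{itemize}
\end{corollary}

For a Grassmannian, Schubert classes are indexed by partitions, and both Bruhat order and left weak order become containment of Young diagrams.

\begin{corollary}
Let $Y$ be a subvariety of a Grassmannian.
\begin{itemize}
\item[(a)] Suppose $\lambda$ and $\mu$ are atoms, and $\nu$ is obtained from $\lambda$ by removing a corner that is not in $\mu$. Then some box of $\mu\setminus\lambda$ can be added to $\nu$ to produce an atom.
\item[(b)] If $Y$ has rational singularities and $\lambda\subseteq\mu\subseteq\nu$ with $\lambda,\nu\in\supp(Y)$, then $\mu\in\supp(Y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $w_\lambda$ for the Grassmannian permutation of $\lambda$. For (a), apply (E) with $x=w_\nu$ and with $y$ defined by $yx=w_{\nu\cup\mu}$. The resulting atom $y'x$ lies between $w_\nu$ and $w_{\nu\cup\mu}$ and has length $|\nu|+1$. Part (b) is Theorem~\ref{gap-thm}(a).
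\end{proof}

\begin{example}
The square of the Schur function $s_{(2,1)}$ has three terms contained in $(4,2,1)$, namely $s_{(4,2)}+s_{(4,1,1)}+2s_{(3,2,1)}$. Take a reduced word for $w_{(4,2,1)}$ whose first letter corresponds to the box in the third row. There are two admissible subsets by Theorem~\ref{rule-thm}. The subword for $(4,2)$ violates condition (2) at $i=1$, so the admissible subsets give the other two atoms. The $K$-theoretic Littlewood--Richardson coefficient of $(4,2,1)$ thus has absolute value at least $1+2=3$.
\end{example}

\subsection{Orthogonal Grothendieck polynomials}

Keep the notation of Section~\ref{orth-intro}. Increasing $n$ if necessary, we assume that $z(n)=n$, which makes $Y_z$ irreducible, and that $\supp(\GC_z)\subseteq S_n$. Then $\GC_z(w)=b_w(Y_z)$ by \cite[Thm.~2.19]{MP}.

\begin{theorem}
For every involution $z$, the shadow $Y_z^\flat$ is Cohen--Macaulay, and its $K$-theory class is represented by $\widehat\cG_z$ at $\beta=-1$. If $z$ is vexillary, then
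\[\GC_z(w)\geq2^{\cyc(z)}\quad\text{for all }w\in\cB(z),\]
and $\supp(\GC_z)$ is convex in left weak order and connected in Bruhat order.
\end{theorem}

\begin{proof}
Let $s=s_i$. If $z(i)<z(i+1)$ then $s*Y_z=Y_z$. Otherwise $s*Y_z=Y_{z'}$, where $z'=zs$ if $z(i)=i+1$ and $z'=szs$ if not \cite{WY}. The involutions $y$ with $s\circ y\circ s=z$ are $z$ and $z'$ in the second case, and there are none in the first case.

If $w=vs>v$ then $w^{-1}\circ w=s\circ(v^{-1}\circ v)\circ s$. By Lemma~\ref{sweep-lem}, the indicator functions of the sets $\cB(z)$ therefore satisfy the same recursion \eqref{rec-eq} as the numbers $b_w(Y_z^\flat)$. They also have the same values at $w=1$. So $b_w(Y_z^\flat)$ is $1$ for $w\in\cB(z)$ and $0$ otherwise. Together with Theorem~\ref{shadow-thm}, this proves the first assertion.

If $z$ is vexillary then $Y_z$ has rational singularities; see \cite{MP} and the proof of \cite[Prop.~3.29]{MS}. For $w\in\cB(z)$, Theorem~\ref{rule-thm} gives exactly one admissible subset, and its atom has multiplicity $2^{\cyc(z)}$. The remaining assertions follow from Theorems~\ref{bound-thm} and \ref{gap-thm}.
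\end{proof}

\subsection{Examples and questions}

The two orders in Theorem~\ref{gap-thm} cannot be interchanged.

\begin{example}
The smooth variety in Example~\ref{sp-ex} has support $\{s_2s_1,s_2s_3,s_2s_1s_3\}$. No two of these elements are comparable in left weak order. So the connectedness in left weak order observed in \cite{MW} for the sets $\cB^+(z)$ does not hold for supports in general.
\end{example}

\begin{example}
For $z=4321$, the data in \cite[Fig.~3]{MW} show that $\supp(\GC_z)$ contains the inverses of $42351$ and $43521$ but not the inverse of $42531$. Since $42351<42531<43521$, supports need not be convex in Bruhat order.
\end{example}

Two questions remain open. First, is there a general upper bound on $\supp(Y)$ that implies the containment $\supp(\GC_z)\subseteq\cB^+(z)$? Second, suppose $Z$ and $Z'$ are matroidal and $[Z]\cdot[Z']\neq0$. Do the Schubert varieties occurring in this product always form a matroidal union? For $G=(\mathrm{SL}_2)^n$ this is a case of the matroid union theorem.

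\end{document}
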